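\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ot}{\tilde O}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\sth}{\sigma_{\rm th}}

\begin{document}

\title[Bifurcation for double-well NLS: a short proof]{A short proof of the bifurcation theorem for nonlinear Schr\"odinger equations with a semiclassical double well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fukuizumi and Sacchetti described the stationary states of the semiclassical Schr\"odinger equation with a symmetric double well and nonlinearity $|\psi|^{2\sigma}\psi$. Symmetry is broken through a supercritical pitchfork if $\sigma\le(3+\sqrt{13})/2$, and through two saddle-nodes and a subcritical pitchfork otherwise. We give a short proof of their theorem. One contraction reduces the problem to one scalar equation, and one Wronskian identity gives both the threshold and the whole diagram. The proof works for every $\sigma>0$ in every dimension. For attractive energy-subcritical nonlinearities, the same scalar equation decides orbital stability.
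\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary states of the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\hbar\,\partial_t\psi=H_0\psi+\epsilon g(x)|\psi|^{2\sigma}\psi,\qquad H_0=-\hbar^2\Delta+V,\qquad \|\psi\|=1,
\end{equation}
on $\R^d$, where $V$ is a symmetric double well and $\hbar$ is small. For $\sigma=1$ it is the Gross--Pitaevskii model of a condensate held in two traps \cite{PS}.

When $\epsilon=0$, the two lowest states are even and odd. The nonlinearity can create further states which favour one well. Its strength is measured by a parameter $\eta$, proportional to the ratio of $\epsilon$ to the tunnel splitting. Working in the two-level approximation, Sacchetti \cite{S2} found that symmetry breaks at $|\eta|=\eta^\star$ and that the bifurcation changes type at $\sigma=\sth$, where
\[
\eta^\star=\frac{2^\sigma}{\sigma},\qquad \sth=\frac{3+\sqrt{13}}2 .
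\]

For the full equation, Kirr, Kevrekidis, Shlizerman and Weinstein \cite{KKSW} treated cubic nonlinearities and distant wells by a Lyapunov--Schmidt reduction. Kirr, Kevrekidis and Pelinovsky \cite{KKP} obtained $\sth$ near the bifurcation point, for distant wells, $d=1$, $\sigma\ge1/2$ and attractive nonlinearity. See \cite{PP} for another derivation and \cite{CMMMS} for recent work on the cubic-quintic case. The global semiclassical diagram, for both signs of $\eta$, is the main theorem of Fukuizumi and Sacchetti \cite[Theorem 1]{FS}. They use nonlinear estimates from \cite{S1} to reach a system of four real equations. They then count its branches by computing derivatives up to the fifth order and applying two versions of the Budan--Fourier theorem, with separate arguments for several ranges of $\sigma$.

Our aim is a simpler proof of that theorem. We keep the splitting into two modes and a remainder used in \cite{KKSW,FS}, and make two changes. First, we write the equation in homogeneous form and absorb the frequency into the fixed point map. This leaves a single real equation $F(z,\eta)=0$ for the imbalance $z$ between the wells. Second, with $z=\tanh s$ the limiting branch becomes
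\[
|\eta|=2^\sigma\frac{Y(s)}{\sinh\sigma s},\qquad Y=\sinh s\,\cosh^\sigma s,
\]
and $Y''/Y-\sigma^2$ is a convex combination of $1+3\sigma-\sigma^2$ and $1+2\sigma$. Sturm's classical comparison argument then gives the shape of the branch for all $\sigma$ at once.

Apart from textbook tools, the proof uses only the standard linear estimates \eqref{lin} below. Since we work in $L^2\cap L^\infty$, the restriction $\sigma<1/(d-2)$ of \cite{FS} is not needed.

Section \ref{Sec2} contains the assumptions and two elementary estimates. The bifurcation theorem is stated and proved in Section \ref{Sec3}. Section \ref{Sec4} is a supplement, in which the orbital stability of the branches is read off from the sign of $\partial_zF$.

\medskip
{\it Notations.}
\begin{itemize}
\item A quantity is \emph{tame} if it is $O(e^{\alpha/\hbar})$ for every $\alpha>0$, and \emph{exponentially small} if it is $O(e^{-\alpha/\hbar})$ for some $\alpha>0$. We write $y=\Ot(x)$ if $y/x$ is tame.
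\item $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ are the norm and scalar product of $L^2$.
\item Constants $C>0$ do not depend on $\hbar$, which is always taken small enough. All estimates are uniform in $\eta$ and in the state considered.
\end{itemize}

\section{Main assumptions and preliminary results}\label{Sec2}

\subsection{Linear operator}

Let $\Sy$ denote the reflection $x_1\mapsto-x_1$ and its action on functions.

\begin{hypothesis}\label{H1}
$V$ is real, smooth, bounded and $\Sy$-invariant. It attains its minimum at exactly two points $x_+$ and $x_-=\Sy x_+$, where its Hessian is positive definite, and $\liminf_{|x|\to\infty}V>\min V$.
\end{hypothesis}

We use the following classical facts \cite{HS,H}, which are also the starting point of \cite{FS}. The two lowest eigenvalues $\lambda_+<\lambda_-$ of $H_0$ are simple, with real normalized eigenfunctions satisfying $\Sy\varphi_\pm=\pm\varphi_\pm$. Put
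\[
\Omega=\frac{\lambda_-+\lambda_+}2,\qquad \omega=\frac{\lambda_--\lambda_+}2,\qquad
\varphi_R=\frac{\varphi_++\varphi_-}{\sqrt2},\qquad \varphi_L=\frac{\varphi_+-\varphi_-}{\sqrt2}.
\]
Let $\Pi$ be the orthogonal projection onto the span of $\varphi_\pm$, let $\Pi_c=1-\Pi$, and let $\rho>0$ be the distance from $x_-$ to $x_+$ in the Agmon metric $(V-\min V)\,dx^2$. Then
\begin{equation}\label{lin}
(H_0-\Omega)\Pi_c\ge\frac\hbar C\,\Pi_c,\qquad \omega=\Ot(e^{-\rho/\hbar}),\qquad \|\varphi_R\varphi_L\|_1=\Ot(e^{-\rho/\hbar}).
\end{equation}
The last bound is often quoted for the $L^2$ norm. That version implies this one, because by Agmon's estimates the $L^2$ norm of $\varphi_\pm$ outside a large fixed ball is $O(e^{-\rho/\hbar})$. By definition,
\begin{equation}\label{hop}
\Sy\varphi_R=\varphi_L,\qquad (H_0-\Omega)\varphi_R=-\omega\varphi_L,\qquad (H_0-\Omega)\varphi_L=-\omega\varphi_R .
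\end{equation}

\begin{lemma}\label{L1}
Let $H=-\hbar^2\Delta+U$ with $U$ real and $\|U\|_\infty\le M$. If $u\in H^2$ and $Hu\in L^\infty$, then
\[
\|u\|_\infty\le C_M\big(\hbar^{-d/2}\|u\|+\|Hu\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Write $u=e^{-H}u+\int_0^1e^{-tH}Hu\,dt$. Trotter's formula gives $|e^{-tH}v|\le e^{tM}e^{t\hbar^2\Delta}|v|$. The heat semigroup is a contraction on $L^\infty$, and $e^{\hbar^2\Delta}$ maps $L^2$ to $L^\infty$ with norm $C\hbar^{-d/2}$.
\end{proof}

In particular $\|\varphi_\pm\|_\infty$ is tame, and so is the norm of $\Pi_c$ on $L^2\cap L^\infty$. By \eqref{lin} and Lemma \ref{L1}, the operator
\[
\mathcal R=(H_0-\Omega)^{-1}\Pi_c
\]
also has tame norm on $L^2\cap L^\infty$.

\subsection{Assumption on the nonlinear term}

Fix any $K>\eta^\star+1$.

\begin{hypothesis}\label{H2}
$\sigma>0$, and $g$ is real, bounded and $\Sy$-invariant. The number $c=\int g|\varphi_R|^{2\sigma+2}$ is positive and $1/c$ is tame. The parameter $\eta=c\epsilon/\omega$ satisfies $|\eta|\le K$.
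\end{hypothesis}

\begin{remark}
Tameness of $1/c$ says that $\epsilon=\Ot(\omega)$. It is not listed among the hypotheses of \cite{FS}, but the proof there uses it, by bounding $\epsilon/\omega$ by a power of $1/\hbar$. It holds, for instance, if $g$ is continuous and $g(x_\pm)>0$.
\end{remark}

The next lemma says that the two wells contribute separately to nonlinear integrals.

\begin{lemma}\label{L2}
Let $\Phi:\R^2\to\R$ satisfy $\Phi(t\xi,t\zeta)=|t|^{2\sigma+2}\Phi(\xi,\zeta)$ for all real $t$, and be H\"older continuous of exponent $\delta\in(0,1]$ on $[-1,1]^2$. Then
\[
\frac1c\int g\,\Phi(\varphi_R,\varphi_L)=\Phi(1,0)+\Phi(0,1)+\Ot(e^{-\delta\rho/\hbar}),
\]
uniformly over $\Phi$ with bounded H\"older norm.
\end{lemma}

\begin{proof}
Scaling the larger of the two variables to $1$, we see that
\[
|\Phi(\xi,\zeta)-\Phi(\xi,0)-\Phi(0,\zeta)|\le C(\xi^2+\zeta^2)^{\sigma+1-\delta}|\xi\zeta|^\delta .
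\]
Take $(\xi,\zeta)=(\varphi_R,\varphi_L)$. By H\"older's inequality the right side has integral at most $C\|\varphi_R\|_\infty^{2\sigma}\|\varphi_R\varphi_L\|_1^\delta$. Now use \eqref{lin}.
\end{proof}

\section{Stationary solutions and bifurcation}\label{Sec3}

By a \emph{stationary state} we mean a solution $\psi\in H^2$, taken modulo a constant phase, of
\begin{equation}\label{stat}
H_0\psi+\epsilon g|\psi|^{2\sigma}\psi=\lambda\psi,\qquad\|\psi\|=1,\qquad\lambda=\Omega+\omega E,
\end{equation}
which is attached to the lowest doublet in the weak sense that
\begin{equation}\label{class}
|\omega E|\le K\hbar^2,\qquad |\epsilon|\,\|\psi\|_\infty^{2\sigma}\le K .
\end{equation}
This includes all the solutions considered in \cite{FS}; see Remark \ref{Rclass}. We write
\[
\psi=a_R\varphi_R+a_L\varphi_L+\psi_c,\qquad \theta=\arg a_R-\arg a_L,\qquad z=\frac{|a_R|^2-|a_L|^2}{|a_R|^2+|a_L|^2},
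\]
where $\psi_c=\Pi_c\psi$. The denominator of $z$ is $1-\|\psi_c\|^2$, which will be exponentially close to $1$. The asymmetrical branch of the two-level model \cite{S2} is $|\eta|=\eta_0(z)$, where
\begin{equation}\label{eta0}
\eta_0(z)=\frac{z}{pq\,(p^{2\sigma}-q^{2\sigma})},\qquad p=\sqrt{\frac{1+z}2},\qquad q=\sqrt{\frac{1-z}2}.
\end{equation}
This function is even, positive and real analytic on $(-1,1)$. It tends to $+\infty$ at $\pm1$, and $\eta_0(0)=\eta^\star$. Lemma \ref{L5} will show that $I=\{z:\eta_0(z)\le K-1\}$ is an interval. It will also show that for $\sigma>\sth$ the derivative $\eta_0'$ has a unique zero $z^+$ in $(0,1)$, and that $\eta^+:=\eta_0(z^+)<\eta^\star$.

\begin{theorem}\label{T1}
Assume Hypotheses \ref{H1} and \ref{H2}. There is an exponentially small $\nu=\nu(\hbar)>0$ such that the following holds for all small $\hbar$.
\begin{itemize}
\item[(i)] Every stationary state is real up to a phase, and $\|\psi_c\|_{H^2}=\Ot(e^{-\rho/\hbar})$.

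\item[(ii)] For each $\eta$, exactly two states have $z=0$. One is {\bf symmetric}, with $\theta=0$, and the other is {\bf antisymmetric}, with $\theta=\pi$. They have, respectively,
\[
E=\mp1+2^{-\sigma}\eta+\Ot(e^{-\rho/\hbar}).
\]

\item[(iii)] The other states, called {\bf asymmetrical}, come in pairs $\psi,\Sy\psi$. They have $\theta=0$ if $\eta<0$ and $\theta=\pi$ if $\eta>0$, and they satisfy $\big||\eta|-\eta_0(z)\big|\le\nu$. For each sign of $\eta$ there is a connected set of states with this $\theta$, on which $z$ takes every value in $I$. Thus asymmetrical states bifurcate from the symmetric state for $\eta<0$, and from the antisymmetric one for $\eta>0$.

\item[(iv)] If $\sigma\le\sth$, the number of asymmetrical states is
\[
0\ \text{ for }|\eta|<\eta^\star-\nu,\qquad 2\ \text{ for }|\eta|>\eta^\star+\nu .
\]
If $\sigma>\sth$, it is
\[
\begin{cases}
0&\text{for }|\eta|<\eta^+-\nu,\\
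4&\text{for }\eta^++\nu<|\eta|<\eta^\star-\nu,\\
2&\text{for }|\eta|>\eta^\star+\nu .
\end{cases}
\]

\item[(v)] Let $\sigma>1/2$. For each sign of $\eta$, the asymmetrical states with $z\in I$ are exactly the points $z\ne0$ of a graph $|\eta|=\eta_\hbar(z)$. The function $\eta_\hbar$ is even, and $\eta_\hbar-\eta_0$ is exponentially small in $C^1(I)$, and in $C^2(I)$ if $\sigma\ge1$.

If $1\le\sigma<\sth$, the only critical point of $\eta_\hbar$ is a nondegenerate minimum at $0$: a supercritical pitchfork. If $\sigma>\sth$, its critical points are a nondegenerate local maximum at $0$ and two nondegenerate minima exponentially close to $\pm z^+$: a subcritical pitchfork and two saddle-nodes.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T1} contains \cite[Theorem 1]{FS}. The values $\eta^\star$ and $\eta^+$ are obtained there after discarding a remainder which is exponentially small in $C^1$. They therefore locate the bifurcations up to an exponentially small error, which $\nu$ makes explicit. Part (v) goes further and resolves the diagram inside these windows when $\sigma\ge1$ and $\sigma\ne\sth$. For the remaining powers we claim no exact count when $\big||\eta|-\eta^\star\big|\le\nu$, and the argument of \cite{FS} does not give one.
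\end{remark}

\begin{remark}\label{Rclass}
In \cite{FS} it is assumed that $\omega E=O(\hbar^2)$ and that $\sigma<1/(d-2)$ if $d\ge3$, and $\psi_c$ is sought in a ball $|\epsilon|\,\|\psi_c\|_{H^2}^{2\sigma}\le C\hbar$. For $d\le3$ this implies \eqref{class} by Sobolev's embedding. For $d\ge4$ we have $1/\sigma>d/2$, and $W=\epsilon g|\psi|^{2\sigma}$ is $O(|\epsilon|)$ in $L^{1/\sigma}$. Finitely many applications of Young's inequality to $\psi=(1-\hbar^2\Delta)^{-1}(1+\lambda-V-W)\psi$ then show that $\|\psi\|_\infty$ is tame, so \eqref{class} holds again.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}

We begin with part (i), which is a linear statement once the nonlinearity is regarded as a potential.

\begin{lemma}\label{L3}
Every stationary state is real up to a phase, and $\|\psi_c\|_\infty+\|\psi_c\|_{H^2}=\Ot(\omega)$.
\end{lemma}

\begin{proof}
The potential $W=\epsilon g|\psi|^{2\sigma}$ is bounded by \eqref{class}. By Lemma \ref{L1}, $\|\psi\|_\infty$ is tame, so in fact $\|W\|_\infty=\Ot(\omega)$. By \eqref{lin} and \eqref{class}, every solution $v\in H^2$ of $(H_0+W-\lambda)v=0$ satisfies
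\[
(H_0-\lambda)\Pi_cv=-\Pi_cWv,\qquad\text{hence}\qquad\|\Pi_cv\|=\Ot(\omega)\|v\| .
\]
For $v=\psi$ this equation also bounds $\|\Delta\psi_c\|$ and, by Lemma \ref{L1}, $\|\psi_c\|_\infty$.

Now choose the phase so that $a_L$ is real, and take $v=\operatorname{Im}\psi=b\varphi_R+\Pi_cv$. Pairing the equation for $v$ with $\varphi_L$ and using \eqref{hop}, we get $\omega b=\langle\varphi_L,Wv\rangle$. Therefore
\[
|b|\le\omega^{-1}\|W\|_\infty\big(|b|\,\|\varphi_R\varphi_L\|_1+\|\Pi_cv\|\big)=o(1)\|v\| .
\]
So $\|v\|=o(1)\|v\|$, and $v=0$.
\end{proof}

We next reduce \eqref{stat} to one equation. Let $X$ be the space of real functions in $L^2\cap L^\infty$, with norm $\|\cdot\|+\|\cdot\|_\infty$, and let $B$ be the closed unit ball of $\Pi_cX$. For $\kappa=e^{i\theta}=\pm1$ and $|z|\le1$, consider the orthonormal basis
\[
\varphi=\kappa p\,\varphi_R+q\,\varphi_L,\qquad\chi=\kappa q\,\varphi_R-p\,\varphi_L
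\]
of the range of $\Pi$. By Lemma \ref{L3}, every state has the form $\psi=u/\|u\|$ with $u=\varphi+w$ and $w\in B$. In terms of $u$, equation \eqref{stat} reads
\[
\omega^{-1}(H_0-\Omega)u+\eta\,n(u)=Eu,\qquad n(u)=\frac{g f(u)}{c\,\|u\|^{2\sigma}},\qquad f(t)=|t|^{2\sigma}t .
\]
By \eqref{hop}, its components along $\varphi$, the range of $\Pi_c$, and $\chi$ are
\begin{align}
E&=-2\kappa pq+\eta\langle\varphi,n(u)\rangle,\label{eqE}\\
w&=\omega\,\mathcal R\big(Ew-\eta\,n(u)\big),\label{eqw}\\
0&=F:=\kappa z+\eta\langle\chi,n(u)\rangle.\label{eqF}
\end{align}
We take \eqref{eqE} as the definition of $E$, so that \eqref{eqw} becomes a fixed point equation $w=T(z,\eta,w)$.

Fix $z_0\in(0,1)$ such that $\eta_0\ge2K$ on $[z_0,1)$, and let $J=[-z_0,z_0]$. Put $k=1$ if $\sigma\le1/2$, $k=2$ if $1/2<\sigma<1$, and $k=3$ if $\sigma\ge1$. Then $f\in C^k(\R)$, and $f^{(k)}$ is locally H\"older continuous with some exponent $\delta\in(0,1]$.

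\begin{lemma}\label{L4}
For $|z|\le1$ and $|\eta|\le K$, equation \eqref{eqw} has a unique solution $w(z,\eta)\in B$. It is $\Ot(\omega)$ in $X$, as are its derivatives up to order $k$ for $z\in J$. Moreover $u(-z,\eta)=\kappa\Sy u(z,\eta)$, and
\begin{align}
E&=-2\kappa pq+\eta\,(p^{2\sigma+2}+q^{2\sigma+2})+\Ot(e^{-\rho/\hbar}),\label{asE}\\
F&=\kappa z+\eta\big[pq\,(p^{2\sigma}-q^{2\sigma})+r(z,\eta)\big].\label{asF}
\end{align}
The function $r$ is odd in $z$, is $\Ot(e^{-\rho/\hbar})$, and is exponentially small in $C^k(J\times[-K,K])$.
\end{lemma}

\begin{proof}
The map $u\mapsto f(u)$ is $C^k$ on $X$, with derivatives $(h_1,\dots,h_j)\mapsto f^{(j)}(u)h_1\cdots h_j$. For $u\in\varphi+B$ we have $1\le\|u\|\le2$, and $\|u\|_\infty$ is tame. So on this set $n$, its derivatives up to order $k$, and their $\delta$-H\"older constants are tame.

Because of the factor $\omega$ in \eqref{eqw}, both $T$ and $D_wT$ are $\Ot(\omega)$. Thus $T$ is a contraction of $B$, and its fixed point is $\Ot(\omega)$. For $z\in J$ all derivatives of $T$ up to order $k$ are $\Ot(\omega)$, and implicit differentiation gives the same bound for those of $w$.

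The isometry $\kappa\Sy$ commutes with $\mathcal R$ and $n$. It sends $\varphi(z)$ to $\varphi(-z)$ and $\chi(z)$ to $-\chi(-z)$. By uniqueness it sends $w(z,\eta)$ to $w(-z,\eta)$. Hence
\[
r:=\langle\chi,n(u)\rangle-pq\,(p^{2\sigma}-q^{2\sigma})
\]
is odd in $z$.

Finally, $n(u)-n(\varphi)$ is $\Ot(\omega)$, and by the chain rule its derivatives up to order $k$ are $\Ot(\omega^\delta)$ for $z\in J$. It remains to evaluate $\langle\varphi,n(\varphi)\rangle$ and $\langle\chi,n(\varphi)\rangle$. Apply Lemma \ref{L2} with exponent $1$ to
\[
|\kappa p\xi+q\zeta|^{2\sigma+2}\qquad\text{and}\qquad(\kappa q\xi-p\zeta)\,f(\kappa p\xi+q\zeta).
\]
This gives \eqref{asE} and the bound on $r$. For $z\in J$, apply it with exponent $\delta$ to the first $k$ derivatives in $z$ of the second function. This gives the $C^k$ bound.
\end{proof}

Every state therefore comes from a zero of $F$. Conversely, a zero of $F$ gives a solution of \eqref{stat}, which is in $H^2$ by \eqref{eqw}. It satisfies \eqref{class}, since $E$ is bounded and $\|u\|_\infty$ is tame. To find the zeros we need the shape of $\eta_0$.

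\begin{lemma}\label{L5}
If $\sigma\le\sth$, then $\eta_0'>0$ on $(0,1)$. If $\sigma>\sth$, then $\eta_0'$ has exactly one zero $z^+$ in $(0,1)$. This zero is simple, and $\eta_0'$ passes there from negative to positive values. In all cases $\eta_0''(0)=2^\sigma(1+3\sigma-\sigma^2)/(3\sigma)$.
\end{lemma}

\begin{proof}
Put $z=\tanh s$, so that $p^2=e^s/(2\cosh s)$ and $q^2=e^{-s}/(2\cosh s)$. With $Y=\sinh s\,\cosh^\sigma s$, formula \eqref{eta0} gives
\[
\eta_0=\frac{2^\sigma Y}{\sinh\sigma s},\qquad\frac{d\eta_0}{ds}=\frac{2^\sigma D}{\sinh^2\sigma s},\qquad D=Y'\sinh\sigma s-\sigma Y\cosh\sigma s .
\]
We have $D(0)=0$ and $D'=(Y''-\sigma^2Y)\sinh\sigma s$. Since $Y''=[1+3\sigma+\sigma(\sigma-1)z^2]\,Y$, this is
\begin{equation}\label{wr}
D'=\big[(1+3\sigma-\sigma^2)(1-z^2)+(1+2\sigma)z^2\big]\,Y\sinh\sigma s .
\end{equation}
Note that $\sth$ is the positive root of $1+3\sigma-\sigma^2$.

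If $\sigma\le\sth$, the bracket is positive for $s>0$, so $D>0$. If $\sigma>\sth$, the bracket changes sign exactly once, from negative to positive. Then $D$ first decreases from $0$ and afterwards increases. It must become positive, because $\eta_0\to+\infty$. So it has exactly one positive zero, and $D'>0$ there. The value of $\eta_0''(0)$ follows from $D=\sigma(1+3\sigma-\sigma^2)s^3/3+O(s^5)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Part (i) follows from Lemma \ref{L3} and \eqref{lin}.

\smallskip
(ii) Since $F$ is odd, $z=0$ is a zero for all $\eta$ and both values of $\kappa$. By Lemma \ref{L4} the corresponding state has $\Sy\psi=\kappa\psi$, and \eqref{asE} gives $E$.

\smallskip
(iii) For $|z|\ge z_0$, \eqref{asF} gives $|F|\ge|z|/2-o(1)>0$. For $z\in J$ we put $\mu=-\kappa\eta$ and factor out the trivial zero, as in \cite{CR}:
\begin{equation}\label{G}
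F=\frac{\kappa z}{\eta_0(z)}\,G(z,\mu),\qquad G=\eta_0(z)-\mu+m(z,\mu),
\end{equation}
where
\[
m=-\mu\,\eta_0\,\frac rz=-\mu\,\eta_0(z)\int_0^1(\partial_zr)(tz,\eta)\,dt .
\]
The function $m$ is even in $z$ and exponentially small in $C^{k-1}$. Since $z\,\partial_z(r/z)=\partial_zr-r/z$, there is also, for every $\sigma$, an exponentially small $\beta>0$ with
\begin{equation}\label{beta}
|m|\le\beta,\qquad|z\,\partial_zm|\le\beta\quad(z\ne0).
\end{equation}

Asymmetrical states correspond one to one to zeros of $G$ with $z\ne0$. At such a zero $|\mu-\eta_0(z)|\le\beta$. Hence $\mu>0$, that is, $\mu=|\eta|$ and $\kappa=-\operatorname{sign}\eta$. For $z\in I$ we have $G(z,0)>0>G(z,K)$. A continuous function on $I\times[0,K]$ with these boundary signs has a connected set of zeros projecting onto $I$; this is the scalar case of the continuation principle \cite{LS}. So (iii) holds for any $\nu\ge\beta$.

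\smallskip
(iv) Let $Z=\{0\}$ if $\sigma\le\sth$, and $Z=\{0,z^+\}$ otherwise. By Lemma \ref{L5} and analyticity, there is $N\ge1$ such that
\[
|z\eta_0'(z)|\ge C^{-1}\operatorname{dist}(z,Z)^N\qquad\text{on }[0,z_0].
\]
Put $\nu=\beta^{1/(2N)}$ and suppose that $\operatorname{dist}(\mu,\eta_0(Z))>\nu$. A zero $z\ge0$ of $G(\cdot,\mu)$ then has $\operatorname{dist}(z,Z)\ge\nu/C$, so $|z\eta_0'(z)|\ge\sqrt\beta/C>\beta$. By \eqref{beta},
\begin{equation}\label{sign}
\operatorname{sign}\partial_zG=\operatorname{sign}\eta_0'\ne0\qquad\text{at every such zero.}
\end{equation}
The set $Z$ cuts $[0,z_0]$ into one or two intervals on which $\eta_0$ is monotone. By \eqref{sign}, each contains at most one zero, and contains one exactly when $G$ has opposite signs at its ends. At $0$, $z^+$ and $z_0$, the signs of $G$ are those of $\eta^\star-\mu$, $\eta^+-\mu$ and $+1$. As $G$ is even, this gives the stated numbers.

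\smallskip
(v) Here $k\ge2$, so $\partial_\mu G=-1+o(1)$. For each $z\in I$ there is thus a unique zero $\mu=\eta_\hbar(z)$, which is even in $z$ and of class $C^{k-1}$. Differentiating $\eta_\hbar=\eta_0+m(z,\eta_\hbar)$ shows that $\eta_\hbar-\eta_0$ is exponentially small in $C^{k-1}(I)$. If $\sigma\ne\sth$, the critical points of $\eta_0$ are nondegenerate and interior to $I$, by Lemma \ref{L5}. A perturbation which is small in $C^2$ preserves their number and type, and moves them by at most a constant times its size. The one at $0$ stays there by evenness.
\end{proof}

\section{Orbital stability}\label{Sec4}

In this section $\eta<0$, and $\sigma<2/(d-2)$ if $d\ge3$. Then \eqref{NLS} is locally well posed in $H^1$ and conserves mass and energy \cite{C}, and the energy is a $C^2$ functional on $H^1$. A state $\psi$ is \emph{orbitally stable} if solutions starting sufficiently near its orbit $\{e^{i\alpha}\psi\}$ in $H^1$ exist for all $t\ge0$ and remain in any prescribed neighbourhood of that orbit. Otherwise it is unstable. We recover the stability picture of \cite[Theorem 3]{FS}.

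\begin{theorem}\label{T2}
Let $|\eta|$ be at distance greater than $\nu$ from $\eta^\star$, and also from $\eta^+$ if $\sigma>\sth$. The symmetric state is orbitally stable for $|\eta|<\eta^\star$ and unstable for $|\eta|>\eta^\star$. The asymmetrical states are orbitally stable, except that for $\sigma>\sth$ those with $|z|<z^+$ are unstable.
\end{theorem}

For a real state $\psi$, let $W=\epsilon g|\psi|^{2\sigma}$ and
\[
L_-=H_0-\lambda+W,\qquad L_+=H_0-\lambda+(2\sigma+1)W .
\]
We call $L_\pm$ \emph{positive} on a subspace if $\langle h,L_\pm h\rangle/\|h\|^2$ has a positive lower bound over the nonzero real $h\in H^1$ in that subspace. As the potentials are bounded, this is equivalent to coercivity in $H^1$. We use the following known criteria.

\begin{proposition}\label{P1}
Suppose that $L_-$ is positive on $\psi^\perp$.
\begin{itemize}
\item[(1)] If $L_+$ is positive on $\psi^\perp$, then $\psi$ is orbitally stable.
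\item[(2)] If a real $v\in H^1\cap\psi^\perp$ satisfies $\langle v,L_+v\rangle<0$, and $L_+$ is positive on $\{\psi,v\}^\perp$, then $\psi$ is unstable.
\end{itemize}
\end{proposition}

Part (1) is the energy criterion of \cite{W} and \cite[Section 3]{GSS}. Part (2) is Ohta's theorem \cite[Theorem 1]{O}. To meet his regularity condition (A1), give $H^1$ the scalar product $\operatorname{Re}\langle\cdot,(L_-+1)\,\cdot\rangle$, for which the Riesz image of $\psi$ is $\psi$ itself.

\begin{proof}[Proof of Theorem \ref{T2}]
All the states in question have $\kappa=1$ and $z\in J$. Keep $\eta$ fixed and consider the curve $\psi(z)=u/\|u\|$ given by Lemma \ref{L4}. Put $v=\partial_z\psi$. Then $v\perp\psi$ and $\chi\perp\psi$, and in $L^2$
\[
\psi=\varphi+o(1),\qquad v=\partial_z\varphi+o(1)=\frac{\chi}{4pq}+o(1).
\]
If $h$ is orthogonal to $\psi$ and to one of $\chi$, $v$, it follows that $\|\Pi h\|=o(1)\|h\|$. Since $L_\pm-(H_0-\Omega)$ has norm $\Ot(\omega)$, \eqref{lin} gives
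\begin{equation}\label{coer}
\langle h,L_\pm h\rangle\ge\frac\hbar C\|h\|^2\qquad\text{on }\{\psi,\chi\}^\perp\text{ and on }\{\psi,v\}^\perp .
\end{equation}

By Lemma \ref{L2} and \eqref{asE},
\begin{align*}
\omega^{-1}\langle\chi,L_-\chi\rangle&=2pq-E+\eta\,(q^2p^{2\sigma}+p^2q^{2\sigma})+o(1)\\
&=4pq+|\eta|\,z\,(p^{2\sigma}-q^{2\sigma})+o(1)\ \ge\ 1/C .
\end{align*}
Also $\|L_-\chi\|^2=\Ot(\omega^2)=o(\omega\hbar)$. With \eqref{coer} and the Cauchy--Schwarz inequality, this shows that $L_-$ is positive on $\psi^\perp$.

Along the curve, \eqref{eqE} and \eqref{eqw} say that
\[
(H_0-\Omega-\omega E)\psi+\epsilon gf(\psi)=\omega F\chi/\|u\| .
\]
Differentiate in $z$ at a zero of $F$. Since $H_0$ is closed, we get $v\in H^2$ and
\[
L_+v=\omega\,(\partial_zE)\,\psi+\omega\,(\partial_zF)\,\chi/\|u\| .
\]
Thus $\langle v,L_+v\rangle$ has the sign of $\partial_zF$, and the decomposition $\psi^\perp=\R v\oplus\{\psi,\chi\}^\perp$ is orthogonal for the quadratic form of $L_+$. By \eqref{coer} and Proposition \ref{P1}, the state is stable if $\partial_zF>0$ and unstable if $\partial_zF<0$.

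By \eqref{G} and \eqref{sign}, $\partial_zF$ has the sign of $\eta^\star-|\eta|$ at $z=0$, and the sign of $z\eta_0'(z)$ at the other zeros. Lemma \ref{L5} completes the proof.
\end{proof}

\end{document}
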